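\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\pp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\rhobar}{\overline{\rho}}

\begin{document}

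\title{Discarding CM newforms in generalized Fermat equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D41, 11F80, 11G10, 14H25}

\begin{abstract}
Cazorla Garc\'ia, Pacetti and Villagra Torcomian showed, under Darmon's large image conjecture, that a non-trivial primitive solution of $x^q+y^p+z^r=0$ cannot be related to a newform with complex multiplication once $p$ is large in terms of $q$ and $r$. We give a short proof of their theorem. Toric reduction, at tame and wild primes alike, follows from the convergence of one binomial series. The endomorphism algebra is then determined by the double centralizer theorem.
\end{abstract}

\maketitle

\section{Introduction}

The modular method, which originates in Wiles' proof of Fermat's Last Theorem, is the main approach to infinite families of \emph{generalized Fermat equations}
\begin{equation}\label{eq:GFE}
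x^q+y^p+z^r=0.
\end{equation}
In this article $q>r>2$ are fixed primes and $p>3$ is a varying prime. The solutions of interest are the triples $(a,b,c)\in\Z^3$ that are \emph{primitive} ($\gcd(a,b,c)=1$) and \emph{non-trivial} ($abc\neq0$). The method attaches a Galois representation to such a solution, matches its reduction with that of a Hilbert newform of small level, and then tries to rule out every newform of that level.

For \eqref{eq:GFE} the representation was constructed by Golfieri Madriaga and Pacetti \cite{GP}, following Darmon \cite{Darmon}. Put $K=\Q(\zeta_q)^+\cdot\Q(\zeta_r)^+$ and $F=\Q(\zeta_{qr})$, and write $G_L=\Gal(\Qbar/L)$ for a number field $L$. For a prime $\pp\mid p$ of $K$, the representation
\[
\rho_\pp:G_K\to\GL_2(K_\pp)
\]
attached to $(a,b,c)$ is the $\pp$-adic realization of the hypergeometric motive
\[
\cH_t=\cH\left(\left(\tfrac1r,-\tfrac1r\right),\left(\tfrac1q,-\tfrac1q\right)\Big|\,t\right)
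\qquad\text{at}\qquad t=-\frac{a^q}{c^r}.
\]

The trivial solutions with $ac=0$ produce newforms with complex multiplication \cite{PV}, and these resist the usual elimination techniques. The following conjecture of Darmon \cite[Conjecture 4.1]{Darmon} offers a way to deal with them. We write $\End^0=\End\otimes\Q$.

\begin{conj}\label{conj}
For every number field $L$ and every totally real field $H$ there is a constant $C(L,H)$ with the following property. Let $B/L$ be an abelian variety of dimension $[H:\Q]$ such that
\[
\End^0_L(B)=\End^0_{\Qbar}(B)\simeq H,
\]
and let $\fP$ be a prime of $H$ whose norm exceeds $C(L,H)$. Then the image of the mod $\fP$ representation $\rhobar_{B,\fP}$ of $G_L$ contains $\SL_2(\F_\fP)$.
\end{conj}

Our purpose is to give a short proof of the main theorem of Cazorla Garc\'ia, Pacetti and Villagra Torcomian \cite{CPV}.

\begin{thmA}
Let $q>r>2$ be primes and assume Conjecture~\ref{conj}. There is a constant $C(q,r)$, depending only on $q$ and $r$, with the following property. If $p>\max\{3,C(q,r)\}$ is prime and $\rho_\pp$ is attached to a non-trivial primitive solution of \eqref{eq:GFE}, then $\rhobar_\pp\not\simeq\rhobar_{f,\pp}$ for every newform $f$ with complex multiplication.
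\end{thmA}

We keep the plan of \cite{CPV}. Catalan's conjecture provides a prime dividing $b$, the motive degenerates at that prime, and Conjecture~\ref{conj} is applied to a simple factor of an abelian variety realizing the motive. This plan has two substantial steps, and we replace the proofs of both.

The first is the degeneration at primes dividing $qr$. In \cite{CPV} it is proved by computing a semistable model of the Euler curve \eqref{eq:euler} with Dokchitser's Newton polytope method. The equation is not regular in Dokchitser's sense, so $q$ singular points have to be resolved through a second polytope and the results glued. We do not compute a semistable model. We show that one valuation of the projective line splits completely in the Euler curve, which already forces the largest possible number of cycles in the dual graph. This gives the following result, whose case $\ell=r$ is the wild reduction theorem of \cite{CPV}, with the same bound and over the same field.

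\begin{thmB}
Let $t\in\Q\setminus\{0,1\}$ and let $\ell$ be a prime number such that
\[
v_\ell(t-1)\ge2\quad\text{if }\ell\nmid qr,
\qquad\qquad
v_\ell(t-1)>2+\frac{2}{\ell-1}\quad\text{if }\ell\mid qr.
\]
Then the Jacobian of the Euler curve \eqref{eq:euler} has toric reduction at all primes of $F$ above $\ell$. In particular, $\cH_t$ has multiplicative reduction at these primes.
\end{thmB}

The second step is to produce the simple factor over a field independent of the solution. For this, \cite{CPV} takes a quotient of the Euler curve by two involutions, goes through the four types in Albert's classification, and invokes Ribet's descent theorem for varieties with real multiplication. We work with the Euler curve itself. The double centralizer theorem gives the endomorphism algebra without a case distinction, and Hermite's theorem gives the field. The explicit model and the polyquadratic field of definition obtained in \cite{CPV} are finer information, which Theorem~A does not require and which we do not recover.

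Cyclic covers of the line with totally degenerate reduction were studied earlier by van Steen \cite{vanSteen} and Bradley \cite{Bradley} using Schottky groups. For covers of prime degree, Yelton \cite{Yelton} gave a general criterion in terms of the branch points, including the wild case. Normalizing a model of the line in a cover is a standard technique, used there and in \cite{BW}. Two ideas in Section~\ref{sec:proof} go back to Ribet (see \cite{Ribet}): letting endomorphisms act on the torus of the reduction, and using unipotence of inertia to control their field of definition.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} states the facts that we quote about the motive and about regular models. Theorem~B is proved in Section~\ref{sec:reduction} and Theorem~A in Section~\ref{sec:proof}. No result of \cite{CPV} is used.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hypergeometric motives}\label{sec:hgm}
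Let $N=qr$ and $t\in\Q\setminus\{0,1\}$. The \emph{Euler curve} is the smooth projective curve over $F$ with affine equation
\begin{equation}\label{eq:euler}
\cC:\ y^N=h(x),\qquad h(x)=t^{-r}\,x^{q-r}\left(\frac{1-tx}{1-x}\right)^{q+r}.
\end{equation}
It is a Galois cover of the $x$-line with group $\mu_N$, acting by multiplication on $y$. Since $q\pm r$ are prime to $N$, the cover is totally ramified over its four branch points $0,1,1/t,\infty$. Hence $\cC$ has a single point, necessarily $F$-rational, over each of them, and its genus is $N-1$.

Let $J\subset\Jac(\cC)$ be the \emph{new part}, the abelian subvariety cut out by the faithful characters of $\mu_N$. The quotients of $\cC$ by $\mu_r$, $\mu_q$ and $\mu_N$ have genera $q-1$, $r-1$ and $0$, so
\begin{equation}\label{eq:dim}
\dim J=(N-1)-(q-1)-(r-1)=[F:\Q].
\end{equation}
The action of $\mu_N$ gives an embedding $F\subset\End^0_F(J)$. Substitution shows that $h(1/(tx))=1/h(x)$, so $\iota(x,y)=(1/(tx),1/y)$ is an involution of $\cC$ (see \cite[\S2.2]{PV}). Conjugation by $\iota$ inverts $\mu_N$. Therefore $\iota$ preserves $J$, and in $\End^0_F(J)$ we have
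\begin{equation}\label{eq:iota}
\iota\alpha\iota^{-1}=\overline{\alpha}\qquad\text{for all }\alpha\in F.
\end{equation}

By definition, the realizations of $\cH_t$ over $F$ are, up to a Tate twist, the two-dimensional eigenspaces of $\mu_N$ in the Tate modules $V_\ell(J)\otimes\Qbar_\ell$. We need two facts from the construction of $\rho_\pp$; see \cite[\S2 and Theorem 4.1]{GP}, or \cite[\S2.2 and Theorem 2.1]{PV}.

\begin{prop}\label{prop:frey}
Let $(a,b,c)$ be a non-trivial primitive solution of \eqref{eq:GFE} and let $t=-a^q/c^r$.
\begin{enumerate}
\item Over $\Qbar_p$, the restriction $\rho_\pp|_{G_F}$ is a Tate twist of a subrepresentation of $V_p(J)\otimes\Qbar_p$.
\item The variety $J$ has good reduction at the primes of $F$ not dividing $Nb$.
\end{enumerate}
\end{prop}

The first statement is the definition just recalled. The second appears in the references as the assertion that the motive is unramified at these primes, which is equivalent by the N\'eron--Ogg--Shafarevich criterion.

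\subsection{Models of curves over DVRs}\label{sec:models}
The \emph{toric rank} of an abelian variety at a prime is the dimension of the maximal torus in the special fibre of its N\'eron model. It is unchanged by completion and by unramified extension. We say that the reduction is \emph{toric} if the toric rank equals the dimension of the variety. Toric reduction is inherited by isogeny factors and persists over finite extensions. At a prime of good or toric reduction, inertia acts unipotently on the Tate modules prime to the residue characteristic. For these facts see \cite[\S\S7.2--7.4]{BLR}.

We also use the following classical description of the toric rank of a Jacobian.

\begin{prop}\label{prop:models}
Let $R$ be a complete discrete valuation ring with algebraically closed residue field. Let $X$ be a smooth, projective, geometrically connected curve over its fraction field, with a rational point.
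\begin{enumerate}
\item Every normal projective model of $X$ over $R$ is dominated by a regular projective model $\cX$ whose special fibre has strict normal crossings.
\item For any such $\cX$, the toric rank of $\Jac(X)$ is the first Betti number of the dual graph of the special fibre.
\end{enumerate}
\end{prop}

The first part is resolution of singularities \cite[Corollary 8.3.51 and Theorem 9.2.26]{Liu}. The second is \cite[9.5/4, 9.2/5 and 9.2/8]{BLR}. The special fibre is not required to be reduced.

\section{Reduction at tame and wild primes}\label{sec:reduction}

When $t$ is close to $1$, the branch points $1$ and $1/t$ lie in a small disc that avoids $0$ and $\infty$. We choose the radius of this disc so that $h$ is an $N$-th power on its boundary.

\begin{proof}[Proof of Theorem B]
Let $\lambda\mid\ell$ be a prime of $F$, and let $\Omega$ be the completion of the maximal unramified extension of $F_\lambda$. Denote its ring of integers by $R$, its residue field by $k$, and its valuation by $v$, with $v(\ell)=1$. Put $n=v(t-1)$ and
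\[
(\theta,\delta)=
\begin{cases}
(0,\ \ell)&\text{if }\ell\nmid N,\\[2pt]
\left(\frac{\ell}{\ell-1},\ (1-\zeta_\ell)^{n(\ell-1)/2}\right)&\text{if }\ell\mid N.
\end{cases}
\]
In the second case $v(\delta)=n/2$ and the hypothesis reads $n>2\theta$. Thus in both cases $\delta\in R$ and
\begin{equation}\label{eq:delta}
\theta<v(\delta)<n-\theta.
\end{equation}
Write $x=1+\delta u$, and let $\cY\to\PP^1_R$ be the normalization in $\Omega(\cC)$ of the projective line with coordinate $u$.

\medskip
\noindent\textbf{Claim 1:} The special fibre of $\cY$ has $N$ irreducible components, each mapping onto $\PP^1_k$.

\smallskip
\noindent\textit{Proof of Claim 1.} Extend $v$ to $\Omega(u)$ as the Gauss valuation in $u$. By \eqref{eq:delta}, the three elements
\[
t,\qquad x=1+\delta u,\qquad \frac{1-tx}{1-x}=1+\frac{t-1}{\delta}\cdot\frac{x}{u}
\]
lie in the multiplicative group $\{1+z: v(z)>\theta\}$. Hence $h=1+z$ with $v(z)>\theta$. Moreover $v\bigl(\binom{1/N}{j}\bigr)\ge-j\theta$ for all $j$: this coefficient lies in $\Z_\ell$ if $\ell\nmid N$, and has valuation $-j-v(j!)$ if $\ell\mid N$. So the series $\sum_j\binom{1/N}{j}z^j$ converges to an $N$-th root of $h$ in the completion of $\Omega(u)$. As $\mu_N\subset\Omega$, the polynomial $y^N-h$ splits there, and the Gauss valuation has $N$ extensions to $\Omega(\cC)$. These correspond to the points of $\cY$ above the generic point of $\PP^1_k$, which proves the claim.

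\medskip
\noindent\textbf{Claim 2:} There are two distinct points $P_0,P_\infty$ lying on all $N$ components.

\smallskip
\noindent\textit{Proof of Claim 2.} The points of $\cC$ above $x=1$ and $x=\infty$ are fixed by $\mu_N$. So are their reductions $P_0$ and $P_\infty$ on $\cY$, which lie above the points $u=0$ and $u=\infty$ of $\PP^1_k$. The Galois group $\mu_N$ is transitive on every fibre of $\cY\to\PP^1_R$, so these two fibres are $\{P_0\}$ and $\{P_\infty\}$. By Claim 1, every component meets both.

\medskip
Now choose $\cX\to\cY$ as in Proposition~\ref{prop:models}. Its fibres over $P_0$ and $P_\infty$ are disjoint, and each is connected because $\cY$ is normal. Both meet the strict transforms of all $N$ components. Neither is a single point, since at most two components pass through a point of a normal crossings divisor. The dual graph therefore contains two disjoint connected subgraphs, and $N$ further vertices each adjacent to both. Its first Betti number is at least that of the complete bipartite graph $K_{2,N}$, namely
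\[
2N-(N+2)+1=N-1.
\]
This is the genus of $\cC$, so $\Jac(\cC)$ has toric reduction by Proposition~\ref{prop:models}. The same holds for its subvariety $J$, which realizes $\cH_t$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

As stressed in \cite[\S4]{CPV}, special values of $t$ may give extra endomorphisms. Conjecture~\ref{conj} must then be applied to a simple factor, over a field that does not vary with the solution. We first find the factor and then the field.

\begin{lemma}\label{lemma:factor}
Suppose that $J$ has toric reduction at some prime, and let $M\supset F$ be a number field over which all endomorphisms of $J$ are defined. Then $J$ is $M$-isogenous to a power of an abelian variety $B/M$ such that
\[
\End^0_M(B)=\End^0_{\Qbar}(B)\simeq H\qquad\text{and}\qquad\dim B=[H:\Q]
\]
for some totally real subfield $H$ of $F$.
\end{lemma}

\begin{proof}
Let $W$ be the geometric cocharacter group, tensored with $\Q$, of the torus at a prime of $M$ where $J$ has toric reduction. By the N\'eron mapping property, the semisimple algebra $E=\End^0_M(J)=\End^0_{\Qbar}(J)$ acts on $W$. The action is faithful. Indeed, its kernel is generated by an idempotent $e$, and the isogeny factor $eJ$ has toric reduction, so $\dim eJ=\dim_\Q eW=0$.

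By \eqref{eq:dim}, $W$ is a line over the field $F\subset E$. Let $H$ be the centralizer of $E$ in $\End_\Q(W)$. Its elements are $F$-linear, so $H$ is a subfield of $F$. They also commute with $\iota$, so $H$ is totally real by \eqref{eq:iota}. The double centralizer theorem gives
\[
E=\End_H(W)\simeq \mathrm{Mat}_d(H),\qquad d=[F:H].
\]
The matrix units yield an $M$-isogeny between $J$ and $B^d$, where $B$ has endomorphism algebra $H$ over both $M$ and $\Qbar$. Finally, $\dim B=[F:\Q]/d=[H:\Q]$.
\end{proof}

From now on $t=-a^q/c^r$ for a non-trivial primitive solution $(a,b,c)$ of \eqref{eq:GFE} with $p>3$. The integers $a,b,c$ are pairwise coprime and $t-1=b^p/c^r$, so $v_\ell(t-1)\ge5$ for every prime $\ell\mid b$. By Theorem~B,
\begin{equation}\label{eq:toric}
J\text{ has toric reduction at every prime of $F$ dividing }b.
\end{equation}

\begin{prop}\label{prop:field}
There is a number field $M\supset F$, depending only on $q$ and $r$, over which all endomorphisms of $J$ are defined.
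\end{prop}

\begin{proof}
Let $L/F$ be the finite Galois extension cut out by the action of $G_F$ on $\End_{\Qbar}(J)$. This lattice has rank at most $4[F:\Q]^2$. By Minkowski's bound for finite groups of integer matrices, $[L:F]$ is bounded in terms of $N$.

Let $\lambda\nmid N$ be a prime of $F$. By Proposition~\ref{prop:frey}(2) and \eqref{eq:toric}, the reduction of $J$ at $\lambda$ is good or toric. Hence inertia at $\lambda$ acts unipotently on $V_q(J)$, and therefore on $\End_{\Qbar}(J)\otimes\Q_q\subset\End(V_q(J))$. A unipotent operator of finite order in characteristic zero is the identity, so $L/F$ is unramified at $\lambda$.

By Hermite's theorem, only finitely many extensions of $F$ of bounded degree are unramified outside $N$. Take $M$ to be their compositum.
\end{proof}

\begin{proof}[Proof of Theorem A]
With $M$ as in Proposition~\ref{prop:field}, let $C(q,r)$ be the largest of the constants $C(M,H)$, where $H$ runs over the totally real subfields of $F$. Let $p>\max\{3,C(q,r)\}$ and let $(a,b,c)$ be a non-trivial primitive solution.

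If $b=\pm1$, then $|a|^q$ and $|c|^r$ are consecutive positive integers. By Mih\u{a}ilescu's theorem \cite{Mihailescu}, the only consecutive positive perfect powers are $2^3$ and $3^2$, and this pair is excluded because $q$ and $r$ are odd. So $b$ has a prime factor, and \eqref{eq:toric} allows us to apply Lemma~\ref{lemma:factor}. Let $B/M$ and $H$ be as in the lemma.

Every prime $\fP\mid p$ of $H$ has norm at least $p>C(M,H)$. By Conjecture~\ref{conj}, the image of $\rhobar_{B,\fP}$ contains $\SL_2(\F_p)$. In particular, the two-dimensional representations $V_\fP(B)$ of $G_M$ are absolutely irreducible. Since $J$ is $M$-isogenous to a power of $B$, the $G_M$-module $V_p(J)\otimes\Qbar_p$ is a direct sum of irreducible modules $V_\fP(B)\otimes_{H_\fP}\Qbar_p$, for various $\fP\mid p$ and embeddings $H_\fP\to\Qbar_p$. By Proposition~\ref{prop:frey}(1), $\rho_\pp|_{G_M}$ is a Tate twist of one of them.

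It follows that, over $\overline{\F}_p$, the restriction $\rhobar_\pp|_{G_M}$ is a twist of some $\rhobar_{B,\fP}$ by a character. Its projective image therefore contains a copy of $\mathrm{PSL}_2(\F_p)$, and since $p>3$ the image of $\rhobar_\pp$ is not solvable. On the other hand, if $f$ has complex multiplication, then $\rho_{f,\pp}$ is induced from a character of a subgroup of index two, so $\rhobar_{f,\pp}$ has solvable image. Hence $\rhobar_\pp\not\simeq\rhobar_{f,\pp}$.
\end{proof}

\begin{remark}
The wild case of Theorem~B could be avoided in the proof of Theorem~A by appealing to Diophantine approximation. Mahler \cite{Mahler} proved that the greatest prime factor of $a^q+c^r$, for coprime $a$ and $c$, tends to infinity with $\max\{|a|,|c|\}$. Since $|a^q+c^r|=|b|^p\ge2^p$, the integer $b$ has a prime factor not dividing $qr$ once $p$ is large. We have not used this, because in Section~\ref{sec:reduction} the wild case costs only the estimate for $\binom{1/N}{j}$.
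\end{remark}

\end{document}
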